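\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\title{Ramsey size-linearity and Ramsey numbers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is Ramsey size-linear if $r(G,H)=O(m)$ for every graph $H$ with $m$ edges and no isolated vertices. In 1993, Erd\H{o}s, Faudree, Rousseau and Schelp asked whether this property follows from the special case $r(G,K_n)=O(n^2)$. We settle this question in the setting where a family $\cG$ of graphs is forbidden, and show that there the answer is negative. The assumption $r(\cG,K_n)=O(n^2)$ implies that $r(\cG,H)\le m^{3/2+o(1)}$, and the exponent $3/2$ is best possible. More generally, for every $a>1$ we determine the best exponent of $m$ that follows from $r(\cG,K_n)=O(n^a)$. In particular, this assumption forces size-linearity if $a<5/4$ and does not if $a>5/4$. The upper bounds apply to a single graph $G$. The families giving the lower bounds are infinite, and the original question for a single graph remains open.
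\end{abstract}

\section{Introduction}\label{sec:intro}
The Ramsey number $r(G,H)$ is the least $N$ such that for every graph $\Gamma$ on $N$ vertices, either $\Gamma$ contains $G$ or the complement of $\Gamma$ contains $H$. Here and below, $H$ has no isolated vertices. Harary conjectured that $r(K_3,H)\le 2m+1$ whenever $H$ has $m$ edges, and this was proved by Goddard and Kleitman \cite{GK} and by Sidorenko \cite{Sid}. In 1993, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} began to study the graphs which behave like the triangle in this respect. They called $G$ {\em Ramsey size-linear} if $r(G,H)=O(e(H))$ for all $H$. They proved that a graph with $v\ge 3$ vertices and at least $2v-2$ edges is never Ramsey size-linear, because $r(G,K_n)$ is then superquadratic in $n$. For later work on this notion, see \cite{BSS,BGS,CF,CFMPP,Wig}.

It is natural to wonder whether cliques are the only obstruction. The following question from \cite{EFRS} is Problem 568 in the database of Erd\H{o}s problems \cite{Bloom}.

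\begin{problem}\label{prob:EFRS}
Suppose that $r(G,K_n)=O(n^2)$. Must $G$ be Ramsey size-linear?
\end{problem}

\noindent
The original formulation also assumes that $r(G,T)=O(n)$ for all $n$-vertex trees $T$, which always holds by a theorem of Chv\'atal \cite{Chvatal}. Little seems to be known about Problem \ref{prob:EFRS}. A graph $H$ with $m$ edges is contained in $K_{2m}$, so the assumption trivially gives $r(G,H)=O(m^2)$. Recently, Dragani\'c and Sudakov \cite{DS} proved that $r(G,H)\le 2n\cdot r(G,K_{4\Delta})^2$ if $H$ has $n$ vertices and maximum degree $\Delta$. In the setting of Problem \ref{prob:EFRS} this gives $r(G,H)=O(n\Delta^4)$.

In this paper we determine what a polynomial bound for cliques implies for general graphs $H$. We work with a family $\cG$ of forbidden graphs. A graph is {\em $\cG$-free} if no member of $\cG$ is a subgraph of it, and $r(\cG,H)$ is the least $N$ such that the complement of every $\cG$-free graph on $N$ vertices contains $H$. Ramsey size-linearity of $\cG$ is defined as before. Given $a>1$, write $b=a-1$ and define
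\begin{equation}\label{eq:recurrence}
u_0=0,\qquad u_1=\frac1b,\qquad u_{j+1}=\frac{u_j-u_{j-1}}{b}\quad (j\ge 1).
\end{equation}
This sequence is increasing precisely when $a\le 5/4$ (see Lemma \ref{lem:sequence}), and in that case we put $\gamma(a)=1$. For $a>5/4$, let $g$ be the least index with $u_{g+1}\le u_g$, and put
$$
\gamma(a)=1+\frac{1}{2u_g}.
$$
For example, $\gamma(a)=\frac{a+1}{2}$ for $a\ge 2$, and $\gamma(a)=1+\frac{(a-1)^2}{2}$ for $\frac32\le a\le 2$.

\begin{theorem}\label{thm:upper}
Let $a>1$ and let $\cG$ be a family of graphs with $r(\cG,K_n)=O(n^a)$. Then every graph $H$ with $m$ edges satisfies $r(\cG,H)\le m^{\gamma(a)+o(1)}$. Moreover, if $a<5/4$ then $\cG$ is Ramsey size-linear.
\end{theorem}

\noindent
In particular, the answer to Problem \ref{prob:EFRS} is positive if the exponent $2$ is replaced by any constant smaller than $5/4$. For the exponent $2$ itself, the proof gives $r(G,H)=O(m^{3/2}\log^2m)$. Our main result is that Theorem \ref{thm:upper} is tight for every $a$.

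\begin{theorem}\label{thm:lower}
For every $a>5/4$ and $\varepsilon>0$ there is a family $\cG$ with $r(\cG,K_n)=O(n^a)$ such that $r(\cG,H)>e(H)^{\gamma(a)-\varepsilon}$ for infinitely many graphs $H$.
\end{theorem}

\noindent
Taking $a=2$, we get a family with $r(\cG,K_n)=O(n^2)$ and $r(\cG,H)>m^{3/2-\varepsilon}$. This family contains a clique, so the assumption on trees holds as well. Thus, the version of Problem \ref{prob:EFRS} for families has a negative answer. We stress that our family is infinite, and that we do not resolve Problem \ref{prob:EFRS} for a single graph. Theorem \ref{thm:lower} does show that any bound below $m^{3/2-o(1)}$ for that problem must use more about $G$-free graphs than the independence numbers of their induced subgraphs.

We prove Theorem \ref{thm:upper} in Section \ref{sec:upper} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. In Section \ref{sec:concluding} we give a near-linear bound for almost regular $H$ and list some open problems. All logarithms are natural.

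\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
The plan is to find a nested sequence of increasingly sparse subsets of the host graph, and to place the vertices of $H$ of larger degree in the sparser subsets. We first record the basic properties of the sequence \eqref{eq:recurrence}.

\begin{lemma}\label{lem:sequence}
For every $j\ge1$ we have
\begin{equation}\label{eq:sum}
b(u_1+\dots+u_j)=1+u_{j-1}.
\end{equation}
If $a\le 5/4$ then $u_{j+1}\ge 2u_j$ for all $j\ge 1$. If $a>5/4$ then $u_{j+1}\le u_j$ for some $j\geq 1$.
\end{lemma}
\begin{proof}
Summing \eqref{eq:recurrence} gives \eqref{eq:sum}. While the sequence is increasing, the ratios $r_j=u_{j+1}/u_j$ satisfy $r_1=1/b$ and $r_{j+1}=(1-1/r_j)/b$. If $b\le 1/4$, it follows by induction that $r_j\ge2$ for all $j$. Now let $b>1/4$ and suppose that $r_j>1$ for all $j$. Since $1-1/r\le r/4$ for $r>0$, we get $r_{j+1}\le r_j/(4b)$. Hence $r_j\to0$, a contradiction.
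\end{proof}

The next lemma supplies the sparse subsets. Its proof counts independent sets with the algorithm of Kleitman and Winston \cite{KW}. It is essentially the contrapositive of the way such counts are used to construct Ramsey graphs in \cite{AR,MV}. We write $\Delta(F)$ for the maximum degree of $F$ and $\alpha(F)$ for its independence number.

\begin{lemma}\label{lem:sparse}
Suppose that $r(\cG,K_n)=O(n^a)$. Then there is $c>0$ such that the following holds for every real $d\ge 2$. Every $\cG$-free graph $\Gamma$ on $N$ vertices has a vertex set $W$ with
$$
|W|\ge \frac{cN}{(d\log^2d)^{b}}\qquad\text{and}\qquad \Delta(\Gamma[W])\le \frac{|W|}{d}.
$$
\end{lemma}
\begin{proof}
Fix $C\ge1$ with $r(\cG,K_n)\le Cn^a$ for all $n\ge1$. Set
$$
\rho=c\,(d\log^2d)^{-b},\qquad \lambda=\log(1/\rho),\qquad f=\lfloor d\lambda\rfloor+1,\qquad k=\lceil f\lambda\rceil .
$$
We take $c$ small enough that $\lambda\ge2$ for all $d\geq 2$, so $f\le k\le 4d\lambda^2$. As $\lambda\le\log(1/c)+3b\log d$, we have
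$$
\rho k^b\le c\left(\frac{2\lambda}{\log d}\right)^{2b}\le c\,\big(4\log(1/c)+6b\big)^{2b}.
$$
The right-hand side tends to $0$ with $c$. So we may choose $c$, independently of $d$, such that
\begin{equation}\label{eq:rho}
\rho k^b<\frac{1}{2e^2C}.
\end{equation}
Suppose for contradiction that $\Delta(\Gamma[W])>|W|/d$ for every $W$ with $|W|\ge\rho N$. In particular, $\alpha:=\alpha(\Gamma)<\rho N$.

Put $R=\lfloor Ck^a\rfloor$. We claim that $N\ge R$. Otherwise $\alpha<\rho Ck^a<k$ by \eqref{eq:rho}, and so
$$
N<r(\cG,K_{\alpha+1})\le C(\alpha+1)^a\le 2Ck^b\alpha<2Ck^b\rho N<N.
$$
Every set of $R$ vertices contains an independent set of size $k$. By double counting, the number $i_k$ of independent sets of size $k$ in $\Gamma$ satisfies
\begin{equation}\label{eq:many}
i_k\ge\binom Nk\Big/\binom Rk\ge\left(\frac{N}{Ck^a}\right)^k .
\end{equation}

We now bound $i_k$ from above. Fix an order on $V(\Gamma)$. Given an independent set $I$, start with $A=V(\Gamma)$ and $S=\emptyset$. As long as $|A|\ge\rho N$, take the first vertex $v$ of maximum degree in $\Gamma[A]$. If $v\notin I$, delete $v$ from $A$. If $v\in I$, move $v$ from $A$ to $S$ and delete its neighbours from $A$. At the end we have $S\subseteq I\subseteq S\cup A$ and $|A|<\rho N$. The final set $A$ is determined by $S$, because the procedure makes the same steps on input $S$ as on input $I$. Each addition to $S$ multiplies $|A|$ by at most $1-1/d$, so $|S|\le f$. Therefore,
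$$
i_k\le\sum_{j=0}^f\frac{N^j}{j!}\cdot\frac{(\rho N)^{k-j}}{(k-j)!}\le\frac{2^kN^k\rho^{k-f}}{k!}\le\left(\frac{2e^2\rho N}{k}\right)^k,
$$
where we used $\rho^{-f}=e^{f\lambda}\le e^k$. Together with \eqref{eq:many}, this contradicts \eqref{eq:rho}.
\end{proof}

Next comes the embedding step. We go through $V(H)$ by decreasing degree, and each class of degrees has its own target set. A splitting of this kind is used by Gishboliner, Jin and Sudakov \cite{GJS} for set mappings. Here the target sets need to be nested.

\begin{lemma}\label{lem:embed}
Let $H$ be a graph with $m$ edges, and let $1=d_0<d_1<\dots<d_h$ with $d_h\ge\sqrt{2m}$. Suppose that a graph $\Gamma$ has vertex sets $W_1\supseteq\dots\supseteq W_h$ such that for every $1\le j\le h$,
$$
|W_j|\ge\frac{4m}{d_{j-1}}\qquad\text{and}\qquad\Delta(\Gamma[W_j])\le\frac{|W_j|}{2d_j}.
$$
Then the complement of $\Gamma$ contains $H$.
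\end{lemma}
\begin{proof}
List the vertices of $H$ as $v_1,\dots,v_n$ with $\deg(v_1)\ge\dots\ge\deg(v_n)\ge1$. We embed them one at a time, placing $v_i$ in $W_j$ for the largest $j\in\{1,\dots,h\}$ with $d_{j-1}\le\deg(v_i)$. When we reach $v_i$, all earlier vertices have been placed in $W_j$, since the sets are nested. As $i\le 2m/\deg(v_i)\le 2m/d_{j-1}$, fewer than $|W_j|/2$ vertices are occupied.

Moreover, $v_i$ has at most $d_j$ earlier neighbours. This is clear if $j<h$. If $j=h$, their number is at most $\min\{i,2m/i\}\le\sqrt{2m}\le d_h$. So at most $|W_j|/2$ vertices of $W_j$ are adjacent in $\Gamma$ to the image of an earlier neighbour of $v_i$. Hence there is a vertex available for $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\Gamma$ be a $\cG$-free graph on $N$ vertices. Given $1=d_0<d_1<\dots<d_h$, put $W_0=V(\Gamma)$ and obtain $W_j$ by applying Lemma \ref{lem:sparse} to $\Gamma[W_{j-1}]$ with $d=2d_j$. By Lemma \ref{lem:embed}, it is enough to ensure that $d_h\ge\sqrt{2m}$ and that $d_{j-1}|W_j|\ge 4m$ for all $1\le j\le h$.

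For the first assertion, fix $h\ge1$ with $u_0<u_1<\dots<u_h$, and let $d_j=(2m)^{u_j/(2u_h)}$. Then $d_h=\sqrt{2m}$, and \eqref{eq:sum} gives $(d_1\cdots d_j)^b=(2m)^{1/(2u_h)}d_{j-1}$. Hence
$$
d_{j-1}|W_j|=\Omega\left(\frac{N}{m^{1/(2u_h)}\log^{2bh}(4m)}\right),
$$
where the implied constant depends only on $\cG$, $a$ and $h$. It follows that
$$
r(\cG,H)=O\left(m^{1+1/(2u_h)}\log^{2bh}(4m)\right).
$$
If $a>5/4$, we take $h=g$. If $a\le5/4$, then by Lemma \ref{lem:sequence} we may take any $h$, and $u_h\to\infty$. In both cases, $r(\cG,H)\le m^{\gamma(a)+o(1)}$.

For the second assertion, suppose that $a<5/4$ and fix $\beta$ with $b<\beta<1/4$. Let $d_j=2^{2^j-1}$, and take any $h\geq 1$ with $d_h\ge\sqrt{2m}$. By Lemma \ref{lem:sparse}, there is $c_0>0$, depending only on $\cG$, $a$ and $\beta$, such that $|W_j|\ge c_0d_j^{-\beta}|W_{j-1}|$ for all $j$. Since $d_1\cdots d_j\le2^{2^{j+1}}$, we get
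$$
d_{j-1}|W_j|\ge\tfrac12\,c_0^{\,j}\,2^{(1-4\beta)2^{j-1}}N.
$$
As $\beta<1/4$, the coefficient of $N$ is at least some $c_1>0$ which does not depend on $j$. So $N\ge4m/c_1$ suffices, and $\cG$ is Ramsey size-linear.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
In the above proof, we paid the full price of Lemma \ref{lem:sparse} at each step, even though $W_{j-1}$ was already sparse. We now construct a host graph in which this loss cannot be avoided. It has sparse subsets at every scale, but the subsets at different scales are placed independently of each other.

Throughout this section, $a>5/4$ is fixed and $g$ is as in Section \ref{sec:intro}. We will need the fact that the choice of $d_1,\dots,d_h$ in Section \ref{sec:upper} was optimal.

\begin{lemma}\label{lem:optimal}
Let $x_0=0$ and $x_1,\dots,x_h\ge0$. If $b(x_1+\dots+x_k)\le1+x_{k-1}$ for all $1\le k\le h$, then $x_h\le u_g$.
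\end{lemma}
\begin{proof}
Let $\Phi$ and $\psi$ be the functions on $[0,u_g]$ which are linear on each interval $[u_{j-1},u_j]$, $1\le j\le g$, and satisfy
$$
\Phi(u_j)=u_1+\dots+u_j,\qquad\psi(u_j)=u_{j+1}\qquad(0\le j\le g).
$$
Then $\Phi$ is increasing and $\psi\le u_g$. By \eqref{eq:sum} and linearity,
\begin{equation}\label{eq:phipsi}
b\big(\Phi(x)+\psi(x)\big)=1+x\qquad\text{for all }x\in[0,u_g].
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\Phi(y)\le y+\Phi(x)\qquad\text{whenever }x\in[0,u_g]\text{ and }0\le y\le\psi(x).
\end{equation}
If $y\le u_1$, this holds because $\Phi(y)=y$. Otherwise, note that $\psi$ is an increasing bijection from $[0,u_{g-1}]$ to $[u_1,u_g]$. So $y=\psi(z)$ for some $z\le\min\{x,u_{g-1}\}$. The functions $\Phi\circ\psi$ and $\psi+\Phi$ agree at $u_0,\dots,u_{g-1}$ and are linear in between. Thus $\Phi(y)=y+\Phi(z)\le y+\Phi(x)$, proving \eqref{eq:claim}.

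We now show by induction on $k$ that $x_k\le u_g$ and $x_1+\dots+x_k\ge\Phi(x_k)$. The case $k=0$ is trivial. For $k\ge1$, the assumption and the induction hypothesis give $b(x_k+\Phi(x_{k-1}))\le1+x_{k-1}$. By \eqref{eq:phipsi}, this means that $x_k\le\psi(x_{k-1})\le u_g$. By \eqref{eq:claim}, we also get $x_1+\dots+x_k\ge x_k+\Phi(x_{k-1})\ge\Phi(x_k)$.
\end{proof}

Let us fix the parameters. Let $L$ be a large integer and put $E=\lceil L/u_g\rceil-1$, so that $E<L/u_g$. Since $\frac{2L+E}{2L+6}\to\gamma(a)$ as $L\to\infty$, we may choose $L$ such that
\begin{equation}\label{eq:L}
E\ge1\qquad\text{and}\qquad\frac{2L+E}{2L+6}\ge\gamma(a)-\varepsilon .
\end{equation}
Put $C=2L+E+1$, and let $\cG$ be the family of all graphs $F$ with
$$
|V(F)|>\big((2C+1)\,\alpha(F)\big)^a .
$$
A $\cG$-free graph with no independent set of size $n$ has at most $((2C+1)n)^a$ vertices. Hence $r(\cG,K_n)=O(n^a)$.

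Let $Q$ be a large integer; all asymptotic notation in the rest of this section refers to $Q\to\infty$. Set
$$
N=Q^{2L+E},\qquad k_j=\lfloor Q^{bj}\rfloor\quad(0\le j\le L),\qquad n_i=Q^{2L+3-i}\quad(1\le i\le L+1).
$$
We will work with a graph $\Gamma$ on $[N]$ and with partitions $\cP_0,\dots,\cP_L$ of $[N]$, where $\cP_j$ has at most $k_j$ parts. In particular, $\cP_0$ is trivial. The {\em level} of a pair of distinct vertices $x,y\in[N]$ is the largest $j$ such that $x$ and $y$ lie in the same part of $\cP_j$. The graph $H$ will have vertex classes $U_1,\dots,U_{L+1}$ with $|U_i|=n_i$. We require the following properties.

\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{item:sparse} Every part of $\cP_L$ is independent in $\Gamma$. For $0\le j<L$, every non-empty set $S$ with $|S|\le Q^{j+1}$ which lies in a part of $\cP_j$ spans fewer than $C|S|$ edges of $\Gamma$.
\item\label{item:intersections} For every $J\subseteq[L]$ and every choice of parts $P_j\in\cP_j$, $j\in J$, we have
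$$
\Big|\bigcap_{j\in J}P_j\Big|\le Q\cdot\max\Big\{1,\;NQ^{-b\sum_{j\in J}j}\Big\}.
$$
\item\label{item:levels} Let $1\le i<i'\le L+1$, and let $\varphi:U_i\cup U_{i'}\to[N]$ be an injection which maps no edge of $H$ to an edge of $\Gamma$. Then at most $Q^{-1/2}n_in_{i'}$ pairs $(v,w)\in U_i\times U_{i'}$ are mapped to pairs of level less than $i$.
\item\label{item:size} $H$ has no isolated vertices and at most $Q^{2L+6}$ edges.
\end{enumerate}

Property \ref{item:sparse} makes $\Gamma$ a $\cG$-free graph. Property \ref{item:levels} says that in any copy of $H$, a typical vertex of $U_i$ must share a part at scale at least $i$ with a typical vertex of every later class. Thus, the later classes are confined to parts at many scales at once, and by property \ref{item:intersections} these parts do not have enough common vertices. The next two lemmas make this precise.

\begin{lemma}\label{lem:free}
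If property \ref{item:sparse} holds, then $\Gamma$ is $\cG$-free.
\end{lemma}
\begin{proof}
Deleting edges cannot decrease the independence number. So it suffices to show that $\alpha(\Gamma[T])\ge t^{1/a}/(2C+1)$ for every set $T$ of $t\ge1$ vertices. Let $j\in\{0,\dots,L\}$ be the largest index with $Q^{aj}\le t$. Some part of $\cP_j$ contains at least $t/Q^{bj}\ge t^{1-b/a}=t^{1/a}$ vertices of $T$. Let $S$ consist of $\lceil t^{1/a}\rceil$ of these vertices. If $j=L$, then $S$ is independent. If $j<L$, then $t^{1/a}<Q^{j+1}$, so $|S|\le Q^{j+1}$ and $S$ spans fewer than $C|S|$ edges. By Tur\'an's theorem, $S$ then contains an independent set of size at least $|S|/(2C+1)$.
\end{proof}

\begin{lemma}\label{lem:nocopy}
If properties \ref{item:intersections} and \ref{item:levels} hold and $Q$ is large enough, then the complement of $\Gamma$ does not contain $H$.
\end{lemma}
\begin{proof}
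Suppose that $\varphi$ is an embedding of $H$ into the complement of $\Gamma$. For each $1\le i\le L+1$, choose $z_i\in\varphi(U_i)$ uniformly and independently at random. Let $J_i$ be the set of all $j\in[L]$ such that $z_i$ lies in the same part of $\cP_j$ as some $z_{i'}$ with $i'\ne i$. Let $X_i$ be the intersection, over $j\in J_i$, of the part of $\cP_j$ which contains $z_i$. We claim that the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{item:a} For all $i<i'$, the pair $z_iz_{i'}$ has level at least $i$.
\item\label{item:b} For all $i$, we have $|X_i|\ge n_i/Q$.
\end{enumerate}
By property \ref{item:levels}, each pair $i<i'$ violates \ref{item:a} with probability at most $Q^{-1/2}$. For \ref{item:b}, fix $i$ and condition on all $z_{i'}$ with $i'\neq i$. For each $j\in[L]$, at most $L$ parts of $\cP_j$ contain one of these vertices. So $X_i$ belongs to a fixed collection of at most $(L+1)^L$ sets, and it contains $z_i$. The members of this collection of size less than $n_i/Q$ cover at most $(L+1)^Ln_i/Q$ vertices. Since $z_i$ is uniform on $n_i$ vertices, $|X_i|<n_i/Q$ with probability at most $(L+1)^L/Q$. This proves the claim.

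Fix an outcome satisfying \ref{item:a} and \ref{item:b}. The level of $z_iz_{i'}$ belongs to both $J_i$ and $J_{i'}$, so
\begin{equation}\label{eq:meet}
J_i\cap J_{i'}\text{ has an element which is at least }i,\qquad\text{for all }1\le i<i'\le L+1.
\end{equation}
Also, $|X_i|\ge Q^{2L+2-i}>Q$. Property \ref{item:intersections} therefore gives $2L+2-i\le 1+2L+E-b\sum_{j\in J_i}j$, that is,
\begin{equation}\label{eq:budget}
b\sum_{j\in J_i}j\le E+i-1\qquad\text{for all }1\le i\le L+1.
\end{equation}

It remains to show that \eqref{eq:meet} and \eqref{eq:budget} are incompatible. For $t\in[L]$, let $\iota(t)$ be the least $i$ with $\max J_i\ge t$. By \eqref{eq:meet}, we have $\iota(t)\le t$. Starting from $L$, apply the map $t\mapsto\iota(t)-1$ repeatedly until reaching $0$. This gives integers
$$
0=y_0<y_1<\dots<y_h=L\qquad\text{with}\qquad\iota(y_k)=y_{k-1}+1\quad(1\le k\le h).
$$
Fix $1\le k\le h$ and put $i=y_{k-1}+1$. As $i=\iota(y_k)$, the set $J_i$ has an element which is at least $y_k$. Now let $1\le\ell<k$. Then $y_\ell<i$, so by \eqref{eq:meet} the set $J_{y_\ell}\cap J_i$ has an element which is at least $y_\ell$. This element is less than $y_{\ell+1}$, because it lies in $J_{y_\ell}$ and $y_\ell<\iota(y_{\ell+1})$. Hence $J_i$ meets each of the disjoint intervals
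$$
[y_1,y_2),\ \dots,\ [y_{k-1},y_k),\ [y_k,\infty).
$$
By \eqref{eq:budget}, it follows that $b(y_1+\dots+y_k)\le E+y_{k-1}$. Since this holds for every $k$, we may apply Lemma \ref{lem:optimal} with $x_k=y_k/E$. We obtain $L/E\le u_g$, contradicting $E<L/u_g$.
\end{proof}

To finish, we need to construct $\Gamma$, $H$ and the partitions.

\begin{lemma}\label{lem:exist}
For every large enough $Q$, there exist $\cP_0,\dots,\cP_L$, $\Gamma$ and $H$ satisfying properties \ref{item:sparse}--\ref{item:size}.
\end{lemma}
\begin{proof}
We make the following random choices, all independently. For each $j$, assign every vertex of $[N]$ a uniformly random label in $[k_j]$, and let $\cP_j$ be the partition according to labels. Given the partitions, a pair of level $j<L$ is an edge of $\Gamma$ with probability $Q^{-j-2}$, and a pair of level $L$ is never an edge. For $1\le i<i'\le L+1$, each pair in $U_i\times U_{i'}$ is an edge of $H$ with probability $Q^{i+2}/n_{i'}$. This is at most $1$ because $n_{i'}\ge Q^{L+2}$. We show that each of the four properties holds with probability $1-o(1)$.

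We begin with property \ref{item:intersections}. Fix $J$ and a label for each $j\in J$, and let $\theta\ge Q$ be the claimed bound. The size of the intersection is binomially distributed. Since $k_j\ge Q^{bj}/2$, its mean $\mu$ satisfies $\mu\le2^L\theta/Q\le\theta/(2e)$. So the size exceeds $\theta$ with probability at most $(e\mu/\theta)^\theta\le2^{-Q}$. The number of choices for $J$ and the labels is polynomial in $Q$, so a union bound applies.

For the remaining properties, condition on the partitions. The first statement in property \ref{item:sparse} holds by construction. For the second, let $j<L$, and let $S$ be a set of size $s\le Q^{j+1}$ inside a part of $\cP_j$. All pairs in $S$ have level at least $j$, so each is an edge with probability at most $Q^{-j-2}$. Hence $S$ spans at least $Cs$ edges with probability at most
$$
\binom{\binom s2}{Cs}Q^{-(j+2)Cs}\le\left(\frac{es}{2CQ^{j+2}}\right)^{Cs}\le Q^{-Cs}.
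$$
As $N=Q^{C-1}$, property \ref{item:sparse} fails with probability at most $L\sum_{s\ge1}N^sQ^{-Cs}=o(1)$.

Next, consider property \ref{item:levels}. Fix $i<i'$ and an injection $\varphi:U_i\cup U_{i'}\to[N]$ which maps more than $Q^{-1/2}n_in_{i'}$ pairs of $U_i\times U_{i'}$ to pairs of level less than $i$. For each such pair $(v,w)$, the probability that both $vw\in E(H)$ and $\varphi(v)\varphi(w)\in E(\Gamma)$ is at least
$$
\frac{Q^{i+2}}{n_{i'}}\cdot Q^{-i-1}=\frac{Q}{n_{i'}}.
$$
These events are independent, since $\varphi$ is injective. So the probability that none of them occurs is at most $\exp(-Q^{1/2}n_i)$. There are at most $N^{2n_i}=\exp(O(n_i\log Q))$ choices for $\varphi$. A union bound over $\varphi$, $i$ and $i'$ shows that property \ref{item:levels} fails with probability $o(1)$.

Finally, the expected number of edges of $H$ between $U_i$ and $U_{i'}$ is $n_iQ^{i+2}=Q^{2L+5}$. By Markov's inequality, $e(H)\le Q^{2L+6}$ with probability $1-o(1)$. Every vertex of $H$ has expected degree at least $Q^3$, and so is isolated with probability at most $\exp(-Q^3)$. As $H$ has polynomially many vertices, property \ref{item:size} follows.
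\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $Q$, take $\Gamma$ and $H$ from Lemma \ref{lem:exist}. By Lemmas \ref{lem:free} and \ref{lem:nocopy}, property \ref{item:size} and \eqref{eq:L},
$$
r(\cG,H)>Q^{2L+E}\ge e(H)^{\frac{2L+E}{2L+6}}\ge e(H)^{\gamma(a)-\varepsilon}.
$$
The family $\cG$ does not depend on $Q$, while the order of $H$ tends to infinity with $Q$. So there are infinitely many such graphs $H$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}
The main question left open is Problem \ref{prob:EFRS} itself. We also do not know what happens for finite families.

\begin{problem}
Is there a finite family $\cG$ with $r(\cG,K_n)=O(n^2)$ which is not Ramsey size-linear?
\end{problem}

\noindent
Our construction does not seem to adapt to this setting. The pairs of level $0$ are edges of $\Gamma$ independently with probability $Q^{-2}$, which is much larger than $N^{-1/2}$. A finite example would presumably need a structured graph in place of this random one.

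The graph $H$ in Section \ref{sec:lower} is very irregular, and this is necessary. When all degrees are comparable, one application of Lemma \ref{lem:sparse} is enough.

\begin{proposition}\label{prop:regular}
Suppose that $r(\cG,K_n)=O(n^a)$. If $H$ has $n$ vertices and maximum degree $\Delta$, then $r(\cG,H)=O\big(n\,(\Delta\log^2(2\Delta))^{a-1}\big)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a $\cG$-free graph whose order is a large enough constant times $n(\Delta\log^2(2\Delta))^{a-1}$. By Lemma \ref{lem:sparse} with $d=2\Delta$, there is a set $W$ with $|W|\ge2n$ and $\Delta(\Gamma[W])\le|W|/(2\Delta)$. Embed the vertices of $H$ into $W$ in any order. At each step, fewer than $|W|/2$ vertices are occupied, and at most $|W|/2$ are adjacent in $\Gamma$ to the image of an earlier neighbour. So the embedding can always be continued.
\end{proof}

\noindent
For $a=2$ this gives $r(\cG,H)=O(n\Delta\log^2(2\Delta))$, improving the bound $O(n\Delta^4)$ mentioned in Section \ref{sec:intro}. In particular, the answer to Problem \ref{prob:EFRS} is positive up to a factor of $O(\log^2m)$ for all graphs $H$ whose maximum degree is within a constant factor of the average degree. It would be interesting to know if a logarithmic factor is needed here.

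\begin{problem}
Suppose that $r(\cG,K_n)=O(n^2)$. Is it true that $r(\cG,H)=O(e(H))$ for all regular graphs $H$?
\end{problem}

Finally, our results do not decide size-linearity at the threshold. If $r(\cG,K_n)=O(n^{5/4})$, then Theorem \ref{thm:upper} gives $r(\cG,H)\le m^{1+o(1)}$, but we do not know whether $r(\cG,H)=O(m)$.

\end{document}
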